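# Oriented quantum algebras give complete and universal link invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauffman and Radford showed that twist oriented quantum algebras give regular isotopy invariants of links, and they classified the charge-conserving structures on matrix algebras. We prove the converse of their invariance theorem: structures on matrix algebras separate all regular isotopy classes of oriented links. They also realize every multiplicative regular isotopy invariant on every finite set of diagrams. The proof uses Xu's profinite rigidity theorem, and it settles the conjecture that finite quandles classify links up to reversed mirror images of split pieces. We also show that, for a minimal structure, one conserved charge in place of all $n$ forces the HOMFLYPT polynomial.

## 1. Introduction

The field $k$ is algebraically closed of characteristic $0$. An *oriented quantum algebra* $(A,\rho,t_d,t_u)$ consists of an algebra $A$, an invertible $\rho\in A\otimes A$, and commuting automorphisms $t_d,t_u$ such that:

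- (qa.1) $(1\otimes t_u)(\rho)$ and $(t_d\otimes1)(\rho^{-1})$ are inverse in $A\otimes A^{op}$;
- (qa.2) $t_d\otimes t_d$ and $t_u\otimes t_u$ fix $\rho$;
- (qa.3) $\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12}$.

It is *balanced* if $t_d=t_u=t$. A *twist* is an invertible $G$, fixed by $t_d$ and $t_u$, with $t_dt_u(x)=GxG^{-1}$. A finite-dimensional structure is *minimal* if the left and right tensor factors of $\rho$, its *legs*, generate $A$.

Kauffman and Radford [KR] prove two main results.

1. A twist oriented quantum algebra with an invariant trace gives a regular isotopy invariant of oriented link diagrams [KR, Theorem 3]. For $A=\mathrm M_n(k)$ with the ordinary trace, we denote it by $\mathrm{Inv}_A$.
2. They classify the balanced structures on $\mathrm M_n(k)$ in which $t$ is conjugation by a diagonal matrix and $\rho$ is *charge conserving*, that is, commutes with $E_{ii}\otimes1+1\otimes E_{ii}$ for all $i$ [KR, Theorem 5]. The minimal ones satisfy the HOMFLYPT skein relation [KR, §6].

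### Best previous results

Martin and Rowell [MR] classified all charge-conserving Yang–Baxter operators. Galindo and Rodríguez Sierra [GR] determined the invariants given by their diagonal enhancements. These are built from linking numbers and HOMFLYPT polynomials of sublinks, so they are far from complete.

Xu [X2] proved profinite rigidity for lattices in $\mathrm{PSL}_2(\mathbb C)$. Biswas and Singh [BS] deduced that Eisermann's colouring polynomials, which are Yang–Baxter invariants [Ei], determine oriented *knots*. For *links*, Darné [Da] showed that the quandle colouring conjecture is equivalent to a profinite rigidity statement, which he left open.

### New results

Call a twist balanced structure $(\mathrm M_n(k),\rho,t,G)$ *monomial* if $\rho$ is a monomial $n^2\times n^2$ matrix, $t$ is conjugation by a diagonal matrix $\Omega$, and $G=\Omega^2$. This is the setting of [KR, §§5–6], with "monomial" in place of "charge conserving".

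**Theorem A (completeness).** Two oriented link diagrams $L,L'$ are regularly isotopic if and only if $\mathrm{Inv}_A(L)=\mathrm{Inv}_A(L')$ for every monomial $A$.

A function $f$ on diagrams is *multiplicative* if $f(\emptyset)=1$ and $f(L\sqcup L')=f(L)f(L')$ for side-by-side unions. Every invariant of [KR] is multiplicative. On finite sets there is no further constraint.

**Theorem B (universality).** For a $k$-valued function $f$ on oriented link diagrams, the following are equivalent.

1. $f$ is a multiplicative regular isotopy invariant.
2. For every finite set of diagrams there is a monomial $A$ with $\mathrm{Inv}_A=f$ on that set.

In particular, the values on finitely many distinct non-split links can be prescribed arbitrarily.

**Theorem C.** If two oriented links have the same number of colourings by every finite quandle, then one is obtained from the other by replacing some split pieces by their reversed mirror images.

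This is the conjecture stated for links in [Da] and for knots in [CESY].

**Theorem D (one conserved charge).** Let $(\mathrm{End}\,V,\rho,t_d,t_u)$ be a minimal oriented quantum algebra with $\dim V=n\ge2$. Put $R=\tau\rho$, where $\tau$ is the flip. Suppose $\rho$ commutes with $E\otimes1+1\otimes E$ for a single rank-one idempotent $E$. Then:

1. $R^2=xR+p$ for some $x,p\in k^\times$.
2. There is a decomposition $V=V_1\oplus V_2\oplus V_3$, with $V_2=\operatorname{im}E$, such that $R$ preserves each $V_i\otimes V_i$ and, for $i<j$,
$$R(V_j\otimes V_i)=V_i\otimes V_j,\qquad (R-x)(V_i\otimes V_j)=V_j\otimes V_i.$$
3. For any twist, $\mathrm{Inv}_A$ is a constant multiple of a specialization of the HOMFLYPT polynomial, up to writhe and rotation factors.

Such an $E$ exists whenever $\rho$ is invariant under a torus in $\mathrm{GL}(V)$ of dimension greater than $3n/4$.

The classifications in [KR, MR, GR] need a torus of dimension $n$. Part 2 says that $R$ is a glueing in the sense of Gurevich [Gu] and Majid–Markl [MM].

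Theorems A–C use the results quoted in §3, including the recent preprint [X2]. Theorem D is independent of them.

## 2. Diagrams and monomial algebras

Write $w_i,d_i$ for the writhe and Whitney degree of the $i$-th component of a diagram. Write $w,d$ for those of the whole diagram. The next lemma is Trace's [Tr], applied to links.

**Lemma 1.** Two diagrams are regularly isotopic if and only if their oriented links are isotopic in such a way that corresponding components have equal $(w_i,d_i)$.

*Proof.* Necessity is clear. There are four kinds of curl, changing $(w_i,d_i)$ by $(\pm1,\pm1)$. Under regular isotopy, small curls slide along their component, and opposite curls can be created or cancelled in pairs.

Follow a sequence of Reidemeister moves. When it deletes a curl, shrink the curl instead. When it creates one, also create a small opposite curl. We reach the second diagram with extra curls whose kinds sum to $(0,0)$ on each component. Since $(1,1)$ and $(1,-1)$ are independent, these cancel in pairs. ∎

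Hence the regular isotopy classes form the free commutative monoid, under $\sqcup$, on the non-split classes. For a set $S$ of components, $L_S$ denotes the corresponding sublink.

**Products.** The tensor product [KR, §2] of monomial algebras is monomial. Its invariant is the pointwise product of the invariants.

**Sums.** Given monomial structures on $\mathrm{End}\,V$ and $\mathrm{End}\,V'$, let $e,e'$ be the two projections of $V\oplus V'$. Take $\rho+\rho'+e\otimes e'+e'\otimes e$ and $\Omega\oplus\Omega'$. The axioms hold block by block, and the result is monomial. If the summands have invariants $f,f'$, the sum has invariant
$$(f*f')(L)=\sum_S f(L_S)f'(L_{S^c}).$$

**Finite groups** (compare [FY, Ei]). Let $\Gamma$ be a finite group, and let $V=\bigoplus_{g\in\Gamma}V_g$ be a finite-dimensional $\Gamma$-module with $hV_g=V_{hgh^{-1}}$. Let $p_g$ be the projection onto $V_g$, and put
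$$\rho=\sum_g p_g\otimes g.$$
The relation $gp_h=p_{ghg^{-1}}g$ gives (qa.3). The element $\sum p_g\otimes g^{-1}$ is inverse to $\rho$ in both $A\otimes A$ and $A\otimes A^{op}$. So any invertible $\Omega$ commuting with all $g$ and $p_g$ gives a twist balanced structure.

Let $\pi$ be the group of $L$, with meridians $m_i$ and preferred longitudes $l_i$. Then
$$\mathrm{Inv}_A(L)=\sum_{\varphi:\pi\to\Gamma}\ \prod_i\operatorname{Tr}\big(G^{d_i}\,p_{\varphi(m_i)}\,\varphi(l_im_i^{w_i})\big).\tag{1}$$
To see this, insert $1=\sum p_g$ on every arc in the definition of the invariant. A term vanishes unless its labels satisfy the Wirtinger relations. The elements $g^{\pm1}$ met at the undercrossings of a component multiply to the image of its blackboard longitude $l_im_i^{w_i}$.

## 3. Profinite peripheral systems of links

Hats denote profinite completions and bars denote closures. Put $P_i=\langle m_i,l_i\rangle$.

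**Theorem 2.** Let $L,L'$ be oriented links with components numbered $1,\dots,c$. Suppose $\Phi:\hat\pi\to\hat\pi'$ is an isomorphism and there are $g_i\in\hat\pi'$ with
$$\Phi(m_i)=g_im_i'g_i^{-1},\qquad \Phi(\bar P_i)=g_i\bar P_i'g_i^{-1}.$$
Then, as a numbered link, $L'$ is obtained from $L$ by replacing some split pieces by their reversed mirror images. If also $\Phi(l_i)=g_il_i'g_i^{-1}$ for all $i$, then $L$ and $L'$ are isotopic as numbered links.

The plan of realizing $\Phi$ on JSJ pieces and glueing is the one used for knots in [BS]. The scalars $\lambda,\mu$ below come from work of Wilkes [W1] and Xu [X1]. We use the following results.

**(F1)** Every isomorphism between the completed fundamental groups of two orientable cusped finite-volume hyperbolic 3-manifolds is induced by an isomorphism of the discrete groups, up to an inner automorphism [X2, Proposition 16.3; see also BS, Theorem 1.1]. By Mostow–Prasad rigidity, the discrete isomorphism comes from a homeomorphism.

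**(F2)** For such a manifold, the closures of the cusp subgroups form a malnormal family [WZ1, Lemma 4.5].

**(F3)** Let $M$ be a compact orientable irreducible 3-manifold with nonempty incompressible toral boundary. The completed groups of its JSJ pieces, JSJ tori and boundary tori embed in $\widehat{\pi_1M}$. This group acts on a profinite tree whose quotient is the JSJ graph. The stabilizers are the conjugates of the completed groups of the pieces and JSJ tori. An isomorphism between two such completed groups induces an equivariant isomorphism of the trees [X1, §5, especially Proposition 5.4, and Lemma 6.1; building on WZ2, W2].

**(F4)** Link groups are residually finite and good. In particular, $H^2(\hat\pi;\mathbb F_2)\cong H^2(\pi;\mathbb F_2)$ [AFW].

**(F5)** In a free profinite product of finitely many groups, the factors are malnormal, and every finite subgroup is conjugate into a factor [HR]. If at least two factors are nontrivial, the centre is therefore trivial.

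We also need some arithmetic. The group $\hat{\mathbb Z}/\mathbb Z$ is torsion free, and $\mathbb Z\cap\hat{\mathbb Z}^\times=\{\pm1\}$. So a unit that multiplies a nonzero integer to an integer is $\pm1$.

Say that $F\in\mathrm{GL}_2(\hat{\mathbb Z})$ *scales* a primitive $y\in\mathbb Z^2$ by the unit $s$ if $Fy=sy'$ for a primitive $y'\in\mathbb Z^2$. Taking determinants gives:

$(\ast)$ If $F$ scales two non-parallel vectors by $s$ and $s'$, then $ss'=\pm\det F$. If $s,s'\in\{\pm1\}$, then $F$ is integral.

The second assertion holds because $F$ then maps a finite-index subgroup of $\mathbb Z^2$ into $\mathbb Z^2$.

### Proof of Theorem 2

**Step 1: reduction to non-split links.** Killing meridians shows that the hypotheses pass to each pair $L_S,L'_S$.

Exteriors of non-split links are aspherical. So a link with $c$ components and $s$ split pieces has $\dim H^2(\pi;\mathbb F_2)=c-s$. By (F4), $L_S$ is non-split exactly when $L'_S$ is. The split pieces are the maximal non-split sublinks, so we may assume that $L$ and $L'$ are non-split.

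If one group is abelian, so is the other. Then both links are unknots, or both are Hopf links. In the Hopf case the relation $l_1=m_2^{\mathrm{lk}}$ gives the claim.

Otherwise (F3) applies to the exteriors $M,M'$. Their JSJ graphs are trees. Each piece is hyperbolic or Seifert fibred, and none is a solid torus or $T^2\times I$. From now on, "torus" means a JSJ torus or a boundary torus $T_i$.

**Step 2: the pieces.** Let $X$ be a piece and $T\subset\partial X$ a torus. It separates $S^3$ into two sides, each with first homology $\mathbb Z$. There is a basis $u_T,v_T$ of $H_1(T)$, unique up to signs, such that $u_T$ dies on the side away from $X$ and $v_T$ dies on the side containing $X$. Seen from an adjacent piece, the two classes exchange roles. On $T_i$ they are $m_i,l_i$.

By Mayer–Vietoris, the classes $u_T$ form a basis of $H_1(X)$. By Alexander duality,
$$v_T=\sum_{S\ne T}\ell_{TS}\,u_S\ \text{ in }H_1(X),\qquad \ell_{TS}=\pm\mathrm{lk}(v_T,v_S)=\pm\ell_{ST}.\tag{2}$$

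Suppose $X$ is Seifert fibred. Its base is planar, because $H_1(X)$ is generated by the boundary. So $X$ is a Dehn filling of $\Sigma\times S^1$, where $\Sigma$ is a sphere with $b+s\ge3$ holes, and
$$\pi_1X=\langle h,c_1,\dots,c_b,x_1,\dots,x_s\mid h\text{ central},\ x_j^{p_j}h^{q_j}=1,\ c_1\cdots c_bx_1\cdots x_s=1\rangle$$
with $p_j\ge2$. The boundary tori have bases $(c_i,h)$. The fibre $h$ has infinite order in $H_1(X)$. The group $O=\pi_1X/\langle h\rangle$ is a free product of $b+s-1\ge2$ nontrivial cyclic groups.

For any piece, the group of one boundary torus is not conjugate in $\widehat{\pi_1X}$ into the closed group of another. For hyperbolic pieces this is (F2). For Seifert pieces and $i\ne j$, there is a homomorphism from $O$ to a finite cyclic group that kills $c_j$ but not $c_i$, since $b+s\ge3$.

**Step 3: restricting $\Phi$.** The group $\bar P_i$ fixes exactly one vertex of the profinite tree, the vertex of its own piece. Indeed, its fixed set is a subtree with closed edge set. If this subtree were larger, it would contain an edge at that vertex [Ri, Theorem 4.1.5 and Proposition 2.1.4], contradicting Step 2.

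Hence (F3) gives incidence-preserving bijections $X\mapsto X'$ and $T\mapsto T'$ with $T_i\mapsto T_i'$. It also gives isomorphisms
$$\Phi_X:\widehat{\pi_1X}\to\widehat{\pi_1X'},\qquad \Phi_T:H_1(T)\otimes\hat{\mathbb Z}\to H_1(T')\otimes\hat{\mathbb Z},$$
each of which is a restriction of $\Phi$ followed by a conjugation. For $T_i$ we use $g_i^{-1}\Phi(\cdot)g_i$. For a JSJ torus we use the map on the stabilizer of any edge above it; the choice does not matter because edge stabilizers are abelian. On the group of $T\subset\partial X$, the map $\Phi_X$ agrees with $\Phi_T$ up to conjugation in $\widehat{\pi_1X'}$.

The first homology of either side of $T$ in $S^3$ is obtained from that of the pieces and tori on that side by identifying along tori and killing meridians. The maps above therefore induce an isomorphism between the completed homology groups of corresponding sides. Taking kernels shows that **$\Phi_T$ scales both $u_T$ and $v_T$**. In particular, $\Phi_{T_i}$ sends $m_i\mapsto m_i'$ and $l_i\mapsto\delta_il_i'$ for a unit $\delta_i$.

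The completed group of a Seifert piece has nontrivial centre. That of a hyperbolic piece has trivial centre, by (F2). So $X$ and $X'$ have the same type.

If they are hyperbolic, (F1) gives a homeomorphism $X\to X'$ inducing $\Phi_X$ up to conjugation. By (F2), it maps each $T\subset\partial X$ to $T'$ and induces $\Phi_T$ there. In particular, these $\Phi_T$ are integral.

**Step 4: Seifert pieces.** By (F5), the centre of $\widehat{\pi_1X}$ is $\overline{\langle h\rangle}\cong\hat{\mathbb Z}$. So on the boundary tori,
$$h\mapsto\lambda h',\qquad c_i\mapsto\mu_ic_i'+r_ih',$$
with units $\lambda,\mu_i$.

Also by (F5), the nontrivial maximal finite subgroups of $\hat O$ are the conjugates of the $\langle x_j\rangle$. After renumbering, $s=s'$, $p_j=p_j'$, and $x_j$ maps to a conjugate of $x_j'^{\,\nu_j}$ in $\hat O'$.

The abelianization of $\hat O'$ is $(\hat{\mathbb Z}^b\oplus\bigoplus\mathbb Z/p_j)/\hat{\mathbb Z}(1,\dots,1)$. Applying $\Phi_X$ to the product relation shows that all $\mu_i$ equal one unit $\mu$, and that $\nu_j\equiv\mu \pmod{p_j}$. Thus $\Phi_X(x_j)$ is conjugate to $x_j'^{\,\mu}h'^{\,y_j}$ for some $y_j\in\hat{\mathbb Z}$. Since $h'$ has infinite order in homology, the relations give
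$$p_jy_j+\lambda q_j=\mu q_j',\qquad \sum r_i+\sum y_j=0.\tag{3}$$

Write $h_X,\lambda_X,\mu_X$ for these data. For $T\subset\partial X$ we have $\det\Phi_T=\pm\lambda_X\mu_X$. Adjacent Seifert pieces $X,Y$ have non-parallel fibres on their common torus, so $(\ast)$ gives
$$\lambda_Y=\pm\mu_X,\qquad\mu_Y=\pm\lambda_X.\tag{4}$$
Similarly, if $T_i\subset\partial X$, then
$$\lambda_X=\pm1\ \text{ if }m_i=\pm h_X\text{ on }T_i,\qquad \mu_X=\pm1\ \text{ otherwise}.\tag{5}$$

**Step 5: all $\lambda_X$ and $\mu_X$ are $\pm1$.** Suppose first that there is a hyperbolic piece. A Seifert piece adjacent to a hyperbolic one has an integral $\Phi_T$, so its two scalars are $\pm1$. By (4), this propagates to every Seifert piece.

Now suppose all pieces are Seifert fibred. If $\lambda_X=\pm\mu_X$ for some $X$, then (4) and (5) finish the step. So assume that $\lambda_X\ne\pm\mu_X$ for every $X$. We derive a contradiction.

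On each $T\subset\partial X$, the fibre $h_X$ is $\pm u_T$ or $\pm v_T$. Otherwise $\Phi_T$ scales three pairwise non-parallel vectors. Then $(\ast)$ makes the three scalars equal up to sign, and gives $\lambda_X^2=\pm\lambda_X\mu_X$.

Call $T$ a *ring* of $X$ if $h_X=\pm u_T$, and a *key* if $h_X=\pm v_T$. (The names come from key-chain links [Bu].) We record three facts.

- *$X$ has exactly one ring.* It has at most one because the $u_T$ are independent. If it had none, (2) would make every coordinate of $h_X\in H_1(X)$ zero.
- *$X$ has a key.* Otherwise $b=1$ and $h_X$ generates $H_1(X)$, whereas $H_1(X)/\langle h_X\rangle=\bigoplus\mathbb Z/p_j\neq0$.
- *For the ring $T$, we have $v_T=\sum_{S\text{ key}}\pm u_S$.* This follows from (2), since $v_S=\pm h_X=\pm u_T$ for every key $S$.

Adjacent fibres are not parallel. Hence each JSJ torus is either a ring of both its pieces or a key of both.

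We claim that, in $H_1(M)$, the class $h_X$ is a nonzero combination of meridians of components lying beyond the ring $T$ of $X$. We use induction on the number of pieces beyond $T$.

If $T=T_i$, then $h_X=\pm m_i$. Otherwise $T$ is also the ring of an adjacent piece $Y$. In the notation of $Y$,
$$h_X=\pm v_T=\sum_{S\text{ key of }Y}\pm u_S .$$
If $S$ is a boundary torus of $M$, then $u_S$ is its meridian. If not, $S$ is a key of a further piece $Z$, and $u_S=\pm h_Z$. The ring of $Z$ lies beyond $S$, so by induction $u_S$ is a nonzero combination of meridians beyond $S$. Different keys involve disjoint sets of meridians, which proves the claim.

The map induced by $\Phi$ on $H_1(M)\otimes\hat{\mathbb Z}$ is integral, because it sends $m_i$ to $m_i'$. It sends the nonzero class $h_X$ to $\lambda_Xh_{X'}$. Hence $\lambda_X=\pm1$ for every $X$.

If there are at least two pieces, (4) gives $\mu_X=\pm1$. If there is only one, apply (5) to a key to get the same conclusion. This contradicts $\lambda_X\neq\pm\mu_X$.

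**Step 6: glueing.** Every $\Phi_T$ is now integral. On a hyperbolic piece this is Step 3. Between two Seifert pieces it follows from $(\ast)$. On a boundary torus $T_i$ of a Seifert piece, $\delta_i=\pm\det\Phi_{T_i}=\pm1$.

For a Seifert piece the $r_i$ are therefore integers, and by (3) so are the $y_j$. Choose a homeomorphism $f:\Sigma\to\Sigma'$ of degree $\mu$ that matches the numbered boundary circles. By (3), there is a map $\psi:\Sigma\to S^1$ with boundary degrees $r_i,y_j$. The homeomorphism
$$\Sigma\times S^1\to\Sigma'\times S^1,\qquad(\sigma,\zeta)\mapsto(f(\sigma),\psi(\sigma)\zeta^\lambda)$$
sends the filling slope $p_jx_j+q_jh$ to $\mu(p_jx_j'+q_j'h')$, again by (3). So it extends to a homeomorphism $X\to X'$ inducing $\Phi_T$ on every boundary torus.

Torus homeomorphisms with the same action on homology are isotopic. After adjustment in collars, the homeomorphisms of the pieces glue to a homeomorphism $M\to M'$ with $m_i\mapsto m_i'$ and $l_i\mapsto\delta_il_i'$. This extends to $S^3$, and each $\delta_i$ equals its degree.

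Degree $1$ means that $L'$ is isotopic to $L$. Degree $-1$ means that $L'$ is the reversed mirror image of $L$. If $\Phi$ preserves the longitudes, then $\delta_i=1$. ∎

**Proof of Theorem C.** By the main theorem of [Da], links with equal colouring numbers have equivalent profinite peripheral systems. After renumbering the components, this is the hypothesis of Theorem 2. ∎

## 4. Proof of Theorem A

One direction is [KR, Theorem 3]. Conversely, suppose all monomial invariants of $L$ and $L'$ agree. Let $D$ be the finite set of Whitney degrees of their components.

For a finite group $\Gamma$, let $\mathcal F_\Gamma$ be the space of functions $f(g,h,d)$, defined for commuting $g,h\in\Gamma$ and $d\in D$, that are invariant under simultaneous conjugation of $g,h$. Define a polynomial on $\mathcal F_\Gamma$ by
$$Z_\Gamma^L(f)=\sum_{\varphi:\pi\to\Gamma}\prod_if\big(\varphi(m_i),\varphi(l_im_i^{w_i}),d_i\big).$$

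**The polynomials for $L$ and $L'$ agree.** Take commuting $a,b\in\Gamma$ and a character $\chi$ of $B=\langle a,b\rangle$. Grade $\operatorname{Ind}_B^\Gamma\chi$ by giving $\gamma\otimes1$ the degree $\gamma a\gamma^{-1}$. In a coset basis, the $p_g$ are diagonal and the group elements are monomial.

Put $\theta_\chi(g,h)=\operatorname{Tr}(p_gh)$. Orthogonality of characters gives
$$\sum_\chi\chi(b)^{-1}\theta_\chi(g,h)=\#\{\gamma:\gamma^{-1}g\gamma=a,\ \gamma^{-1}h\gamma=b\}.$$
So the functions $\theta_\chi(g,h)z^d$, for all $a,b,\chi$ and $z\in k^\times$, span $\mathcal F_\Gamma$.

Take a direct sum of such modules, and let $\Omega$ act by $\sqrt{z_j}$ on the $j$-th summand. This gives a monomial algebra. By (1), its invariant is $Z^L_\Gamma(\sum_j\theta_jz_j^d)$. Positive integer combinations of a basis are Zariski dense, so $Z^L_\Gamma=Z^{L'}_\Gamma$.

**From the polynomials to an isomorphism.** We adapt the standard argument of [DFPR]. Let $\tilde Z^L_\Gamma$ be the same sum taken over epimorphisms only. Since
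$$Z^L_\Gamma(f)=\sum_{H\le\Gamma}\tilde Z^L_H(f|_H),$$
induction on $|\Gamma|$ gives $\tilde Z^L_\Gamma=\tilde Z^{L'}_\Gamma$.

Let $\Gamma=\pi'/N$ be finite. The monomial contributed by the quotient map occurs in $\tilde Z^{L'}_\Gamma$, and hence in $\tilde Z^L_\Gamma$. So there are an epimorphism $\varphi:\pi\to\pi'/N$ and a bijection $\sigma$ of components such that, for each $i$:

- $d_i=d'_{\sigma i}$;
- $\varphi$ sends the pair $(m_i,l_im_i^{w_i})$ to a conjugate of the corresponding pair for component $\sigma i$ of $L'$.

As $N$ varies, the pairs $(\varphi,\sigma)$ form an inverse system of nonempty finite sets. A point of the limit gives a bijection $\sigma$ and an epimorphism $\Phi:\hat\pi\to\hat\pi'$. By compactness, the required conjugators exist in $\hat\pi'$.

By symmetry there is also an epimorphism $\hat\pi'\to\hat\pi$. Finitely generated profinite groups are Hopfian, so $\Phi$ is an isomorphism.

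Renumber so that $\sigma$ is the identity. In the abelianization, the $m_i$-coordinate of $l_im_i^{w_i}$ is $w_i$. Hence $w_i=w_i'$, and $\Phi$ sends $(m_i,l_i)$ to a conjugate of $(m_i',l_i')$. Theorem 2 and Lemma 1 complete the proof. ∎

## 5. Proof of Theorem B

Condition 2 implies condition 1, because each instance of invariance or multiplicativity involves finitely many diagrams.

For the converse, let $\mathcal N$ be a finite set of non-split classes, closed under taking non-split sublinks. Let $\mathcal S\subset k^{\mathcal N}$ be the set of restrictions of monomial invariants. It suffices to show that $\mathcal S=k^{\mathcal N}$.

**$\mathcal S$ is Zariski dense.** It is a monoid under pointwise multiplication. On it, the monomial $\prod x_L^{n_L}$ in the coordinates is evaluation at the link $\bigsqcup n_LL$. By Theorem A, distinct monomials give distinct monoid homomorphisms $\mathcal S\to(k,\cdot)$. These are linearly independent by the Dedekind–Artin lemma. So no nonzero polynomial vanishes on $\mathcal S$.

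**Cumulants.** For multiplicative $f$ and a link $L$ with $c$ components, let $\kappa f(L)$ be the coefficient of $\xi_1\cdots\xi_c$ in
$$\log\Big(\sum_Sf(L_S)\prod_{i\in S}\xi_i\Big)\in k[\xi_1,\dots,\xi_c]/(\xi_1^2,\dots,\xi_c^2).$$
Then $\kappa(f*f')=\kappa f+\kappa f'$.

For $L\in\mathcal N$, the value $\kappa f(L)$ is $f(L)$ plus terms of degree at least two in the values of $f$ on members of $\mathcal N$ with fewer components. So $\kappa$ is a polynomial bijection of $k^{\mathcal N}$ whose linear part is the identity. By the sum construction of §2, the set $\kappa(\mathcal S)$ is closed under addition.

**Families in $\kappa(\mathcal S)$.** For $s=(a,z)\in(k^\times)^2$, take the sum of the one-dimensional algebras with $(\rho,G)=(a,z)$ and $(\rho,G)=(1,1)$. Its invariant is
$$g_s(L)=\sum_Sa^{w(L_S)}z^{d(L_S)}.$$
For nonempty $L$ this is nonconstant in $s$, because the coefficients are positive integers and $w+d$ is odd for a knot diagram.

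For $f\in\mathcal S$, put $Y_f=\{\kappa(fg_s):s\in(k^\times)^2\}$. This is an irreducible constructible subset of $k^{\mathcal N}$ contained in $\kappa(\mathcal S)$.

The differences $y-y'$, with $y,y'$ in a common $Y_f$, span $k^{\mathcal N}$. Indeed, suppose a linear form $\ell=\sum\ell_Lx_L$ kills them. For fixed $s,s'$, the polynomial $x\mapsto\ell\kappa(xg_s)-\ell\kappa(xg_{s'})$ vanishes on $\mathcal S$, so it is zero. Its linear part gives $\ell_L(g_s(L)-g_{s'}(L))=0$ for all $L,s,s'$. Hence $\ell=0$.

**Conclusion.** Choose a sum $Y=Y_{f_1}+\dots+Y_{f_m}$ whose closure $\bar Y$ has maximal dimension. For any $f\in\mathcal S$, the irreducible variety $\overline{Y+Y_f}$ has the same dimension. It therefore equals $\bar Y+y$ for every $y\in Y_f$.

So $\bar Y$ is invariant under translation by each difference $y-y'$. In characteristic $0$ it is then invariant under the line that this difference spans. Hence $\bar Y=k^{\mathcal N}$.

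Being constructible, $Y$ contains a nonempty open set $U$. For every $v\in k^{\mathcal N}$, the open sets $U$ and $v-U$ meet. Thus $k^{\mathcal N}=U+U\subset\kappa(\mathcal S)$, and so $\mathcal S=k^{\mathcal N}$. ∎

## 6. Proof of Theorem D

Write $\operatorname{im}E=ke$, $W=\ker E$ and $F=1-E$. Then $R(e\otimes e)=a\,e\otimes e$ with $a\neq0$, and $R$ restricts to an invertible operator $r$ on $W\otimes W$. There are $B,C,X,Y\in\operatorname{End}W$ with
$$R(e\otimes w)=e\otimes Xw+Bw\otimes e,\qquad R(w\otimes e)=e\otimes Cw+Yw\otimes e.$$

**Step 1: consequences of (qa.1).** By [KR, Proposition 1], we may replace $(t_d,t_u)$ by $(1,t)$, where $t=t_dt_u$ is conjugation by some $G$.

Axioms (qa.1) and (qa.2) determine $t$ on the legs of $\rho$, and hence everywhere by minimality. Conjugation by $g_s=sE+F$, for $s\in k^\times$, preserves $\rho$. Therefore $g_sGg_s^{-1}=c(s)G$ for a Laurent polynomial $c$. Determinants give $c^n=1$, so $c=c(1)=1$. Thus $t(E)=E$, and (qa.2) gives $t(B)=B$.

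Grade $\operatorname{End}V$ by the eigenvalues of $\operatorname{ad}E$. Write $\rho=\sum a_i\otimes b_i$ and $\rho^{-1}=\sum\alpha_j\otimes\beta_j$, where the two factors of each term are homogeneous of opposite degrees. Axiom (qa.1) says
$$\sum a_i\alpha_j\otimes\beta_jt(b_i)=1\otimes1.$$
Multiply on both sides by $E\otimes F$. If $\deg a_i=-1$ then $Ea_i=0$, and if $\deg a_i=1$ then $t(b_i)F=0$. So only terms with all factors of degree zero survive. The same holds for $F\otimes E$.

On $(e\otimes W)\oplus(W\otimes e)$, the operator $\rho$ has the matrix $\begin{pmatrix}B&Y\\X&C\end{pmatrix}$. The two identities just obtained say that $B,C$ are invertible and that the inverse matrix has diagonal blocks $B^{-1},C^{-1}$. Multiplying out $\rho\rho^{-1}=1$ now gives
$$XB^{-1}Y=0,\qquad YC^{-1}X=0.\tag{6}$$

**Step 2: the braid relation with two factors $e$.** Index the three summands by the position of $W$. Then
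$$R_{12}=\begin{pmatrix}Y&B&0\\C&X&0\\0&0&a\end{pmatrix},\qquad R_{23}=\begin{pmatrix}a&0&0\\0&Y&B\\0&C&X\end{pmatrix}.$$
The equation $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ gives
$$\begin{aligned}
BYC&=aY(a-Y), & CXB&=aX(a-X),\\
aYB&=BY(a-X), & aCY&=(a-X)YC,\\
aBX&=(a-Y)XB, & aXC&=CX(a-Y),
\end{aligned}$$
together with $aCB+XYX=aBC+YXY$.

If $Xv=av$, the second equation gives $XBv=0$, and the fifth then gives $v=0$. So $a-X$ is invertible.

Multiply the third equation on the left by $XB^{-1}$, and the fourth on the right by $C^{-1}X$. By (6), we get $XY=YX=0$. The equations now show that $B,C,X,Y$ commute pairwise. With $Z=X+Y$ and $D=BC$, the first two give
$$Z(aZ+D-a^2)=0.\tag{7}$$

**Step 3: the braid relation with one factor $e$.** Index the summands by the position of $e$. Write $X_1=X\otimes1$, $X_2=1\otimes X$, and so on. Then
$$R_{12}=\begin{pmatrix}X_1&C_1&0\\B_1&Y_1&0\\0&0&r\end{pmatrix},\qquad R_{23}=\begin{pmatrix}r&0&0\\0&X_2&C_2\\0&B_2&Y_2\end{pmatrix}.$$
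After cancelling $B$ or $C$, the entries $(1,2),(2,1),(2,3),(3,2)$ of the braid relation give
$$\begin{aligned}X_1r&=(r-Y_1)X_2,& rX_1&=X_2(r-Y_1),\\ rY_2&=Y_1(r-X_2),& Y_2r&=(r-X_2)Y_1.\end{aligned}\tag{8}$$
The entries $(1,1)$ and $(3,3)$ read
$$rX_1r=X_1rX_1+D_1X_2,\qquad rY_2r=Y_2rY_2+D_2Y_1.$$
Substituting (8) into these gives
$$\begin{aligned}(r^2-rZ_1-D_1)X_2&=0=X_2(r^2-Z_1r-D_1),\\(r^2-rZ_2-D_2)Y_1&=0=Y_1(r^2-Z_2r-D_2).\end{aligned}\tag{9}$$

**Step 4: minimality.** Let $N=\ker X\cap\ker Y$. It is stable under $B$ and $C$. By (8), we have $R(V\otimes N)\subset N\otimes V$ and $R(N\otimes V)\subset V\otimes N$. So all legs of $\rho$ preserve $N$, and minimality gives $N=0$.

If $Zw=0$, then $X^2w=XZw=0$ and $YXw=0$. So $Xw\in N$, whence $Xw=Yw=0$ and $w=0$. Thus $Z$ is invertible, and $W=W_-\oplus W_+$, where
$$W_-=\ker X=\operatorname{im}Y,\qquad W_+=\ker Y=\operatorname{im}X.$$
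By (8), $r$ preserves $W_+\otimes W_+$ and $W_-\otimes W_-$, and it maps $W_+\otimes W_-$ onto $W_-\otimes W_+$.

On $W_+\otimes W_+$, equations (9) and (8) give $rZ_1=Z_1r=rZ_2$. Hence $Z$ acts on $W_+$ by a scalar $x_+$. Likewise, it acts on $W_-$ by a scalar $x_-$.

For $u\in W_-\otimes W_+$, (8) gives $Y_1ru=X_2ru=x_-x_+u$. Computing $X_2Y_1ru$ in two ways shows that $x_+=x_-$ when both spaces are nonzero. So $Z$ is a scalar $x\ne0$. By (7), $D$ is the scalar $p=a^2-ax$, which is nonzero because $B$ and $C$ are invertible.

By (9), $r^2-xr-p$ vanishes on $W\otimes W_++W_-\otimes W$. This space contains $r(W_+\otimes W_-)$, so the operator vanishes on all of $W\otimes W$. On $e\otimes e$ and on the mixed summands, $R^2=xR+p$ follows directly from the formulas for $R$.

This proves part 1. It also proves part 2, with $(V_1,V_2,V_3)=(W_-,ke,W_+)$, since $R-x=pR^{-1}$.

**Step 5: the invariant.** We use the matrix model of the invariant [KR′, §4]. The identity $R-pR^{-1}=x$ gives
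$$\mathrm{Inv}_A(L_+)-p\,\mathrm{Inv}_A(L_-)=x\,\mathrm{Inv}_A(L_0).$$

A curl slides through crossings. Its matrix therefore commutes with the legs of $\rho$, and is a scalar by minimality. Opposite curls give inverse scalars. So there are $u,z\in k^\times$ such that $J=u^{-w}z^{-d}\,\mathrm{Inv}_A$ is an ambient isotopy invariant. It satisfies
$$uJ(L_+)-pu^{-1}J(L_-)=xJ(L_0).$$
Since $x\ne0$, $J$ is its value on the unknot times a specialization of the HOMFLYPT polynomial. This proves part 3.

**Step 6: large tori.** Diagonalize the torus. For each nonzero coefficient of $E_{ij}\otimes E_{\ell m}$ in $\rho$, the linear form $\varepsilon_i+\varepsilon_\ell-\varepsilon_j-\varepsilon_m$ vanishes on its Lie algebra. These forms therefore span a space of dimension less than $n/4$.

A basis chosen among them involves fewer than $n$ coordinates. So some $\varepsilon_q$ has coefficient zero in all of them, and $E=E_{qq}$ satisfies the hypothesis. ∎
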